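\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Wres}{\mathcal{W}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\vol}{\mathrm{vol}_g}

\title{The Spectral Einstein Functional from Spherical Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of D\k{a}browski, Sitarz and Zalecki
that the Einstein tensor of an even-dimensional Riemannian manifold is the
density of a Wodzicki residue. The residue is read off from the action of the
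operator on a spherical wave, so that neither the lower-order symbols of a
parametrix nor the heat kernel have to be computed. The same argument covers
Laplace-type operators on vector bundles and the functional of one-forms.
\end{abstract}

\maketitle

\section{Introduction}

The Wodzicki residue turns differential operators on a Riemannian manifold
into local geometric quantities. A particularly clean example was found by
D\k{a}browski, Sitarz and Zalecki \cite{DSZ23}. For vector fields $V,W$ on a
closed manifold $M$ of dimension $n=2m$ they proved that
\begin{equation}\label{main}
\Wres(VW\Delta^{-m})=\frac{v_{n-1}}{6}\int_M G(V,W)\,\vol,
\qquad G=\Ric-\tfrac12Rg,
\end{equation}
where $\Delta$ is the Laplacian, $R$ is the scalar curvature and $v_{n-1}$ is
the volume of the unit sphere in $\mathbb{R}^n$.

Our purpose is to prove \eqref{main}, as an identity of densities, with almost
no computation. The symbol of an operator describes its action on plane waves,
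and the residue averages the symbol over a sphere. We take the average first.
The result is a spherical wave which, with a suitable amplitude, is an
eigenfunction of $\Delta$ up to a term of order zero. Each of the $m$ factors
$\Delta^{-1}$ then contributes the same correction, and this correction is a
product of principal symbols.

\subsection{An overview of earlier proofs}

Formula \eqref{main} refines the theorem of Kastler \cite{Ka95} and Kalau and
Walze \cite{KW95}, suggested by Connes, which expresses the Einstein--Hilbert
action as a residue. The proof in \cite{DSZ23} finds three symbols of
$\Delta^{-1}$ in normal coordinates and derives a general formula for three
symbols of a power of an operator. It then composes the result with $VW$ and
integrates a quartic polynomial over the sphere. Further computations of this
kind treat vector bundles and one-forms. Bochniak, D\k{a}browski, Sitarz and
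Zalecki later used the same calculus to obtain one formula for an arbitrary
second-order operator in place of $VW$; see \cite{BDSZ25} and
\cite[Proposition~2.1]{BDSZ26}. Wang \cite[Section~2]{Wa26} deduced its
covariant form. Other recent work, such as \cite{HW26,WW26}, takes these
formulae as its starting point.

A second route to such residues goes through the heat kernel; see \cite{Ac96}
for the scalar curvature and \cite{BG92,LS16} for heat traces with an inserted
operator. To reach \eqref{main} in this way one needs the off-diagonal heat
expansion, its termwise differentiability, its first two coefficients, and the
theorem that identifies heat coefficients with residues.

The proof below uses none of these results. It does borrow one classical idea
that lies behind the heat expansion. The amplitude $(\det g)^{-1/4}$, and the
cancellation it produces in Lemma~\ref{wave}, form the first step of
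Hadamard's parametrix; see \cite{Ha23}, \cite[\S17.4]{Ho85} and
\cite[Chapter~2]{BGV92}. Related comparisons of $\Delta$ with the flat
Laplacian were used to compute heat coefficients by Polterovich \cite{Po00}
and Weingart \cite{We01}. Our contribution is the proof of
Proposition~\ref{key}, which shows that this first step alone determines the
residue. The formulae obtained from it are known.

\subsection{Organization of the article}

Section~\ref{scalar} contains the complete proof of the main theorems of
\cite{DSZ23}, on the metric and Einstein functionals of vector fields. In
Section~\ref{bundles} we pass to Laplace-type operators, which requires only a
choice of frame. In Section~\ref{forms} we deduce the theorem for one-forms.

\subsection{Notation and standard facts}

The manifold $(M,g)$ is closed and oriented, of dimension $n=2m\geq2$.
Pseudodifferential operators are classical, and negative powers are powers of
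a parametrix. Repeated indices are summed. We write $\int_S$ for the integral
over the sphere $|\xi|=1$, so that
$\int_S\xi_a\xi_b=\frac{v_{n-1}}{n}\delta_{ab}$.

We fix a point $p\in M$ and normal coordinates $x$ on a ball centred at $p$.
\emph{All symbols are evaluated at $x=0$.} With $\sigma_l$ denoting the
homogeneous symbol of degree $l$, the residue and its density are
\[
\Wres(A)=\int_M\res(A)\,\vol,\qquad \res_p(A)=\int_S\tr\sigma_{-n}(A).
\]
We put $\theta=\sqrt{\det g}$, so that
$\Delta=-\theta^{-1}\partial_a\,\theta g^{ab}\partial_b$. The proof of
\eqref{main} rests on three textbook facts.

\smallskip\noindent
(a) \emph{Normal coordinates} \cite[Chapter~1]{BGV92}. The Gauss lemma and the
expansion of the volume form read
\begin{equation}\label{normal}
g^{ab}x^b=x^a,\qquad \theta=1-\tfrac16\Ric_{ab}\,x^ax^b+O(|x|^3).
\end{equation}

\noindent
(b) \emph{Symbols} \cite[\S18.1]{Ho85}. Principal symbols are multiplicative.
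If $f$ is smooth with compact support in the chart, and $A\circ f$ is the
operator $u\mapsto A(fu)$, then by the definition of the symbol
\begin{equation}\label{symbol}
A\bigl(fe^{ix\cdot\xi}\bigr)(p)\sim\sum_l\sigma_l(A\circ f)(\xi),
\qquad|\xi|\to\infty,
\end{equation}
uniformly in the direction of $\xi$. All terms on the right vanish if $A$ is
smoothing or if $f$ vanishes near $p$.

\smallskip\noindent
(c) \emph{The residue is a trace} \cite{Gu85,Wo87}. In particular
$\Wres(hA\circ f)=\Wres(hfA)$ for $f,h\in C^\infty(M)$. Since $h$ is
arbitrary,
\begin{equation}\label{right}
\res_p(A\circ f)=f(p)\res_p(A).
\end{equation}

\section{The densities of the metric and Einstein functionals}\label{scalar}

\subsection{Laplace operator and its powers on spherical waves}

Choose a smooth function $\phi$, with compact support in the chart, that
equals $\theta^{-1/2}$ near $p$. Choose also $q\in C^\infty(M)$ that equals
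$\phi^{-1}\Delta\phi$ near $p$. By \eqref{normal}, at the point $p$ we have
\begin{equation}\label{jet}
\phi=1,\qquad\partial_a\phi=0,\qquad
\partial_a\partial_b\phi=\tfrac16\Ric_{ab},\qquad q=-\tfrac16R.
\end{equation}
The spherical wave of frequency $\lambda$ is
\[
u_\lambda=\phi\,j_\lambda,\qquad
j_\lambda(x)=\int_Se^{i\lambda x\cdot\xi}.
\]

\begin{lem}\label{wave}
For every pseudodifferential operator $A$, as $\lambda\to\infty$,
\[
(A\Delta u_\lambda)(p)=\lambda^2(Au_\lambda)(p)+A(qu_\lambda)(p)
+O(\lambda^{-\infty}).
\]
\end{lem}

\begin{proof}
We have $-\partial_a\partial_aj_\lambda=\lambda^2j_\lambda$. Since $j_\lambda$
is radial, the Gauss lemma gives
$g^{ab}\partial_bj_\lambda=\partial_aj_\lambda$. Hence, by the Leibniz rule,
\begin{equation}\label{leibniz}
(\Delta-\lambda^2-q)u_\lambda=(\Delta\phi-q\phi)\,j_\lambda
-(2\partial_a\phi+\phi\,\partial_a\log\theta)\,\partial_aj_\lambda.
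\end{equation}
Both brackets on the right are independent of $\lambda$, and they vanish near
$p$ by the choice of $q$ and $\phi$. Apply $A$ under the integral over $S$ and
evaluate at $p$. By (b), the result is $O(\lambda^{-\infty})$.
\end{proof}

\begin{prop}\label{key}
For every differential operator $P$ of order at most two,
\begin{equation}\label{keyformula}
\res_p(P\Delta^{-m})=v_{n-1}\,(P\phi)(p)-m\int_S\sigma_2(P)\,q(p).
\end{equation}
\end{prop}

\begin{proof}
Averaging \eqref{symbol} over directions gives, for every $A$,
\begin{equation}\label{average}
(Au_\lambda)(p)\sim\sum_l\lambda^l\int_S\sigma_l(A\circ\phi).
\end{equation}
For $0\leq k\leq m$ let $c_k$ be the coefficient of $\lambda^{-2k}$ in this
expansion of $(P\Delta^{-k}u_\lambda)(p)$. The function $(Pu_\lambda)(p)$ is a
polynomial in $\lambda$, and $u_0=v_{n-1}\phi$. This and \eqref{right}
identify the first and the last coefficient:
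\[
c_0=v_{n-1}\,(P\phi)(p),\qquad
c_m=\res_p(P\Delta^{-m}\circ\phi)=\res_p(P\Delta^{-m}).
\]
For $k\geq1$ take $A=P\Delta^{-k}$ in Lemma~\ref{wave} and compare the
coefficients of $\lambda^{2-2k}$. The operator $A\circ q$ has order at most
$2-2k$, so it contributes only through its principal symbol
$\sigma_2(P)|\xi|^{-2k}q(p)$. Therefore
\[
c_{k-1}=c_k+\int_S\sigma_2(P)\,q(p).
\]
Summing over $k=1,\dots,m$ proves \eqref{keyformula}.
\end{proof}

\subsection{The functionals of vector fields}

\begin{thm}[{\cite[Theorems~2.3 and 2.4]{DSZ23}}]\label{mainthm}
For all vector fields $V,W$ on $M$, the following hold at every point:
\[
\res(VW\Delta^{-m-1})=-\frac{v_{n-1}}{n}\,g(V,W),\qquad
\res(VW\Delta^{-m})=\frac{v_{n-1}}{6}\,G(V,W).
\]
In particular, both densities are symmetric and $C^\infty(M)$-bilinear, and
\eqref{main} holds.
\end{thm}

\begin{proof}
Since $\sigma_2(VW)=-V^aW^b\xi_a\xi_b$, we have
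$\int_S\sigma_2(VW)=-\frac{v_{n-1}}{n}g(V,W)$. This is the first formula,
because $VW\Delta^{-m-1}$ has order $-n$. By \eqref{jet},
$(VW\phi)(p)=\frac16\Ric(V,W)$ and $q(p)=-\frac16R$. Thus
Proposition~\ref{key} gives
\[
\res_p(VW\Delta^{-m})
=\frac{v_{n-1}}{6}\Bigl(\Ric(V,W)-\frac mn\,R\,g(V,W)\Bigr),
\]
and $m/n=1/2$.
\end{proof}

\begin{rem}
The Kastler--Kalau--Walze formula was not used. It is the case $P=\Delta$ of
Proposition~\ref{key}, which reads
$\res(\Delta^{1-m})=\frac{n-2}{12}v_{n-1}R$.
\end{rem}

\section{The functionals for Laplace-type operators}\label{bundles}

Consider a vector bundle of rank $N$ over $M$, with an arbitrary connection
$\nabla$ and an endomorphism $E$. We write
\[
\nabla^2_{ab}=\nabla_a\nabla_b-\Gamma^c_{ab}\nabla_c,\qquad
F_{ab}=\nabla^2_{ab}-\nabla^2_{ba},\qquad
L=-g^{ab}\nabla^2_{ab}+E.
\]
Every Laplace-type operator has this form. The next statement is the covariant
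version of \cite[Proposition~2.1]{BDSZ26}; compare \cite[Section~2]{Wa26}.

\begin{thm}\label{general}
Let $P=X^{ab}\nabla^2_{ab}+Y^a\nabla_a+Z$, where the coefficients take values
in the endomorphisms of the bundle. Then
\[
\res(PL^{-m})=v_{n-1}\tr\Bigl(X^{ab}\bigl(\tfrac16G_{ab}+\tfrac12F_{ab}
+\tfrac12g_{ab}E\bigr)+Z\Bigr).
\]
\end{thm}

\begin{proof}
Trivialise the bundle over the chart by parallel transport along the geodesics
from $p$. Then $\nabla_a=\partial_a+\omega_a$ with $x^a\omega_a=0$.
Differentiating this relation once and twice at the origin gives
$\omega_a=0$ and $\partial_a\omega_b=-\partial_b\omega_a=\frac12F_{ab}$ there.

Let operators act on matrix-valued functions column by column. Put
$\Phi=\phi\,\mathrm{Id}$, and let $q$ now be an endomorphism that equals
$\phi^{-1}L\Phi$ near $p$. By \eqref{jet}, at the point $p$ we have
\begin{equation}\label{jetbundle}
\Phi=\mathrm{Id},\qquad\nabla_a\Phi=0,\qquad
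\nabla^2_{ab}\Phi=\tfrac16\Ric_{ab}+\tfrac12F_{ab},\qquad q=E-\tfrac16R.
\end{equation}
The Leibniz rule reads
\[
L(j_\lambda\Phi)=(\Delta j_\lambda)\Phi
-2(\partial_aj_\lambda)(\partial_a\phi+\phi\,\omega_a)+j_\lambda L\Phi,
\]
and $(\partial_aj_\lambda)\omega_a=0$ because $j_\lambda$ is radial. So
\eqref{leibniz} holds for $L$ and $u_\lambda=j_\lambda\Phi$, with first
bracket $L\Phi-q\Phi$, and Lemma~\ref{wave} holds for $L$. The proof of
Proposition~\ref{key} now applies word for word, except that the $c_k$ are
matrices and the density is $\tr c_m$. Hence
\[
\res_p(PL^{-m})=\tr\Bigl(v_{n-1}(P\Phi)(p)-m\int_S\sigma_2(P)\,q(p)\Bigr).
\]
Here $-m\int_S\sigma_2(P)=\frac12v_{n-1}X^{aa}$, and it remains to insert
\eqref{jetbundle}.
\end{proof}

\begin{coro}[{\cite[Theorems~3.1, 3.2 and Lemma~3.3]{DSZ23}}]\label{corL}
For all vector fields $V,W$,
\begin{align*}
\res(\nabla_V\nabla_WL^{-m-1})&=-\frac{v_{n-1}}{n}\,N\,g(V,W),\\
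\res(\nabla_V\nabla_WL^{-m})&=\frac{v_{n-1}}{6}\,N\,G(V,W)
+\frac{v_{n-1}}{2}\bigl(\tr F(V,W)+g(V,W)\tr E\bigr).
\end{align*}
\end{coro}

\begin{proof}
The first formula involves only the principal symbol, as in
Theorem~\ref{mainthm}. The second is Theorem~\ref{general} with
$X^{ab}=V^aW^b$ and $Z=0$.
\end{proof}

\begin{rem}
In the arXiv text of \cite{DSZ23}, the exponents in Theorems~3.1 and 3.2 are
printed with $n$ in place of $m$, and the factor $v_{n-1}$ is missing from the
term with $E$ in Lemma~3.3. We have corrected these misprints above.
\end{rem}

On the spinor bundle of a spin manifold we have $N=2^m$ and $\tr F=0$. The
spin Laplacian, for which $E=0$, therefore gives $2^m$ times the scalar
densities. The square of the Dirac operator has $E=\frac14R$, which adds
$2^m\frac{v_{n-1}}{8}R\,g(V,W)$ to the Einstein density.

\section{The functionals of differential forms}\label{forms}

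Let $M$ be a spin$_c$ manifold and let $\nabla$ be a spin$_c$ connection on
its spinor bundle. Indices now refer to an orthonormal frame. A one-form $v$
acts on spinors as $\hat v=v_a\gamma^a$, where
$\{\gamma^a,\gamma^b\}=2\delta^{ab}$. The Dirac operator is
$D=i\gamma^a\nabla_a$. Its square $D^2=-\gamma^a\gamma^b\nabla^2_{ab}$ is the
operator $L$ of Section~\ref{bundles} with
$E=-\frac12\gamma^a\gamma^bF_{ab}$.

The curvature has the standard form
$F_{ab}=\frac14R_{abcd}\gamma^c\gamma^d+f_{ab}$ \cite[\S3.3]{BGV92}. Here $f$
is a scalar two-form, and the sign convention is $\Ric_{bd}=R_{abad}$. In
$R_{abcd}\gamma^b\gamma^c\gamma^d$ the terms with distinct $b,c,d$ cancel by
the first Bianchi identity, and the others add up to $-2\Ric_{ab}\gamma^b$.
This gives the familiar identities
\begin{equation}\label{ricci}
\gamma^bF_{ab}=\bigl(f_{ab}-\tfrac12\Ric_{ab}\bigr)\gamma^b,\qquad
E=\tfrac14R-\tfrac12f_{ab}\gamma^a\gamma^b.
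\end{equation}

\begin{thm}[{\cite[Theorem~4.1]{DSZ23}}]
For all one-forms $v,w$,
\[
\res(\hat v\hat wD^{-n})=2^mv_{n-1}\,g(v,w),\qquad
\res\bigl(\hat v\{D,\hat w\}D^{1-n}\bigr)=2^m\frac{v_{n-1}}{6}\,G(v,w).
\]
Moreover,
$\Wres\bigl(\hat v\{D,\hat w\}D^{1-n}\bigr)
=\Wres\bigl(\{D,\hat v\}\hat wD^{1-n}\bigr)$.
\end{thm}

\begin{proof}
We use the traces
\[
\tr(\gamma^a\gamma^b)=2^m\delta^{ab},\qquad
\tr(\gamma^a\gamma^b\gamma^c\gamma^d)
=2^m(\delta^{ab}\delta^{cd}-\delta^{ac}\delta^{bd}+\delta^{ad}\delta^{bc}).
\]
The first formula is Theorem~\ref{general} for $P=Z=\hat v\hat w$.

The anticommutator $\{D,\hat w\}$ is the sum of $2iw_a\nabla_a$ and an
endomorphism. So $P=\hat v\{D,\hat w\}D$ has $X^{ab}=-2\hat v\,w_a\gamma^b$
and $Z=0$. By Theorem~\ref{general} and \eqref{ricci},
\begin{align*}
\res(PD^{-n})
&=-v_{n-1}\tr\Bigl(\tfrac13\hat v\,w_aG_{ab}\gamma^b
+\hat v\,w_a\gamma^bF_{ab}+\hat v\hat wE\Bigr)\\
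&=-2^mv_{n-1}\Bigl(\tfrac13G+\bigl(f-\tfrac12\Ric\bigr)
+\bigl(\tfrac14Rg-f\bigr)\Bigr)(w,v)\\
&=2^m\frac{v_{n-1}}{6}\,G(v,w).
\end{align*}
Finally, up to a smoothing operator, the two operators in the last assertion
differ by the commutator $[D,\hat v\hat wD^{1-n}]$, whose residue is zero.
\end{proof}

\section{Final remarks}

The proof shows why the Einstein tensor appears. Curvature enters the scalar
case only once, through the Hessian $\frac16\Ric$ of the amplitude $\phi$. The
operator $VW$ evaluates this Hessian, and each factor $\Delta^{-1}$ subtracts
its pure trace part $\frac1{6n}Rg$. There are $n/2$ such factors, which leaves
$\frac16(\Ric-\frac12Rg)$. Dimension two needs no separate treatment, and $L$
need not be self-adjoint.

The argument is tied to a point of $M$ and to the geodesics issuing from it.
It therefore says nothing about the noncommutative examples in
\cite[Section~5]{DSZ23}, which are separate computations. It would be
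interesting to know whether $u_\lambda$ has a useful analogue on conformally
rescaled noncommutative tori.

\end{document}
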